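\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{{\bf P}}
\newcommand{\M}{\mathcal M}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chains of alternate sign peaks]{Chains of alternate sign peaks along geodesics and chords for a semilinear Dirichlet problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem $\e^2\Delta v-v+f(v)=0$ in $\Omega$, $v=0$ on $\partial\Omega$, where $\Omega\subset\R^N$ is smooth and bounded and $f$ is odd. D'Aprile and Pistoia conjectured that there are solutions with alternate sign peaks near a closed geodesic of $\partial\Omega$, and proved this when symmetry reduces the question to a strictly convex plane curve. We prove it in every dimension, without symmetry, for simple closed geodesics which have positive normal curvature and are topologically essential (for instance, nondegenerate). This covers every convex domain of $\R^3$ with positive curvature. Conversely, a curve approximated by such chains must be a geodesic with nonnegative normal curvature, and the topological assumption cannot be dropped. In the plane the conjecture holds exactly for convex outer boundaries. We also prove the companion conjecture on orthogonal chords for every convex domain.
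\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the singularly perturbed problem
\begin{equation}\label{eq}
\e^2\Delta v-v+f(v)=0\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^\infty$ and $\e>0$ is small. The model case is $f(v)=|v|^{p-2}v$ with $p>2$ subcritical, which is related to models of chemotaxis and pattern formation.

Ni and Wei \cite{nw} showed that the least energy solution has one peak, which moves as far from the boundary as possible. Positive solutions with many peaks exist when the domain has nontrivial topology \cite{dy}. For nodal solutions, Noussair and Wei \cite{now} located the two peaks of the least energy one. D'Aprile and Pistoia \cite{dp1} obtained up to six mixed peaks in any domain, and arbitrarily many under symmetry assumptions. Later results, such as \cite{lwz}, also rely on symmetry. Chains of peaks appear in the Neumann problem \cite{amw} and in thin tubular domains \cite{acp}.

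In \cite{dp2} D'Aprile and Pistoia formulated two conjectures:
{\em\begin{itemize}
\item[(C1)] peaks of alternate sign can be lined up on an interior segment orthogonal to $\partial\Omega$;
\item[(C2)] peaks of alternate sign can be lined up on a curve close to a closed geodesic of $\partial\Omega$.
\end{itemize}}
\noindent They proved (C2) when $\Omega$ is even in $x_3,\dots,x_N$ and the geodesic is a strictly convex curve in the $(x_1,x_2)$-plane. Our purpose is to remove the symmetry, and to show that (C2) is false without some assumption on the geodesic.

\medskip
We make the following hypotheses on $f$, which hold in the model case.
\begin{itemize}
\item[(f1)] $f\in C^{1,\sigma}_{\rm loc}(\R)$ for some $\sigma\in(0,1]$, $f$ is odd and $f'(0)=0$.
\item[(f2)] The equation $\Delta w-w+f(w)=0$ has a positive solution in $\R^N$ with $w(0)=\max w$ and $w\to0$ at infinity, and the kernel of $\Delta-1+f'(w)$ in $H^2(\R^N)$ is spanned by $\partial_1w,\dots,\partial_Nw$.
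\end{itemize}
Then $w$ is radial and decreasing \cite{gnn}, and
\begin{equation}\label{decay}
t^{\frac{N-1}2}e^tw(t)\to A>0,\qquad w'(t)/w(t)\to-1\qquad\hbox{as }t\to\infty.
\end{equation}
We write $d(P)=\dist(P,\partial\Omega)$, $\nu$ for the outer normal, and $\II(e,e)=e\cdot d\nu(e)$ for the second fundamental form, which is positive for a ball.

Let $g$ be a locally Lipschitz function on a manifold. A point is critical if Clarke's gradient $\partial g$ contains $0$ there. We call a compact set $K$ of critical points at level $L$ \emph{essential} if it has an open neighbourhood $U_0$ such that
\begin{itemize}
\item[(e1)] $U_0$ contains no other critical point at level $L$;
\item[(e2)] for every open neighbourhood $U\subset U_0$ of $K$, the homomorphism
$$H_*(U,U\cap\{g<L\})\to H_*(U_0,U_0\cap\{g<L\})$$
is nonzero (singular homology over some field).
\end{itemize}
Both properties persist when $U_0$ is made smaller. Nondegenerate critical manifolds and homological min-max sets are essential (Lemma \ref{examples}).

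As usual \cite{mi,bott}, we identify a closed geodesic $c:\R/\Z\to\partial\Omega$ of length $L$ with the critical point $(c(j/q))_{j=1}^q$ of
$$E(x)=\Big(q\sum_{j=1}^q\dist_{\partial\Omega}(x_j,x_{j+1})^2\Big)^{1/2},\qquad x\in(\partial\Omega)^q,$$
where $q$ is any fixed integer such that $L/q$ is below the injectivity radius. Indices are cyclic. Our assumptions are the following.
\begin{itemize}
\item[(a1)] $K$ is an essential set of closed geodesics of length $L>0$, and all of them are simple.
\item[(a2)] Either $\II(c',c')>0$ along every $c\in K$, or there is $r>0$ such that $\nu(x)\cdot(x-y)>0$ whenever $x\in\partial\Omega$ is within distance $r$ of these curves, $y\in\overline\Omega$ and $0<|x-y|<r$.
\end{itemize}
Closed curves and polygons are parametrized on $\R/\Z$ with constant speed.

\begin{theorem}\label{main}
Assume (f1), (f2), (a1), (a2). For every sufficiently large even $k$ there is $\delta_k>0$, with $2k\delta_k\to L$, such that for all small $\e$ problem \eqref{eq} has a solution
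\begin{equation}\label{form}
v_\e(x)=\sum_{i=1}^k(-1)^iw\Big(\frac{x-P_i^\e}\e\Big)+o\big(e^{-\frac{\delta_k}{2\e}}\big)\quad\hbox{uniformly in }\overline\Omega.
\end{equation}
Every limit point $\p^*$ of $(P_1^\e,\dots,P_k^\e)$ as $\e\to0$ satisfies
$$d(P_i^*)=\delta_k,\qquad|P_i^*-P_{i+1}^*|=2\delta_k\qquad(i=1,\dots,k),$$
and non-consecutive points are more than $2\delta_k$ apart. The $W^{1,\infty}$ distance of the closed polygon $\p^*$ from $K$ tends to $0$ as $k\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Theorem \ref{main} applies in each of the following cases:
\begin{itemize}
\item[(i)] $K$ consists of the time shifts of a simple closed geodesic with $\II(c',c')>0$ whose only periodic Jacobi fields are the multiples of $c'$;
\item[(ii)] $\Omega\subset\R^3$ is any convex domain with positive Gauss curvature, and $K$ is the set of shortest closed geodesics;
\item[(iii)] $N\ge3$, $\Omega$ is convex with principal curvatures in $[1/R_2,1/R_1]$ for some $R_2<2R_1$, and $K$ is a suitable min-max set.
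\end{itemize}
\end{corollary}

To state a converse, call a $k$-tuple $\p$ of distinct points of $\Omega$ a \emph{limit configuration} if there are $\e_n\to0$, $\p^n\to\p$ and solutions $v_n$ of \eqref{eq} with
$$\sup_{x\in\Omega}\Big|v_n(x)-\sum_{i=1}^k(-1)^iw\Big(\frac{x-P_i^n}{\e_n}\Big)\Big|\to0.$$
A smooth simple closed curve $\Gamma\subset\partial\Omega$ \emph{carries alternating chains} if it is the $W^{1,\infty}$ limit of closed polygons, each having an even number of vertices which form a limit configuration. This is how we read (C2): the chains approach $\Gamma$ together with their directions. In the next three theorems (f1) and (f2) are assumed.

\begin{theorem}\label{converse}
{\rm(i)} If $\Gamma$ carries alternating chains, then it is a geodesic of $\partial\Omega$ and $\II(\Gamma',\Gamma')\ge0$ everywhere.

{\rm(ii)} There is a domain in $\R^3$ with a simple closed geodesic which has positive normal curvature and does not carry alternating chains.
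\end{theorem}

In the plane the answer is complete, even when the boundary has flat parts.

\begin{theorem}\label{plane}
Let $N=2$. A component $\Gamma$ of $\partial\Omega$ carries alternating chains if and only if it is the outer boundary and is convex. In that case solutions of the form \eqref{form}, for some $\delta_k>0$, exist for every large even $k$ and all small $\e$, and their limit polygons converge to $\Gamma$ as $k\to\infty$.
\end{theorem}

Thus (C2) fails in every nonconvex plane domain bounded by one curve. Conjecture (C1) also needs an assumption, because some plane domains have no orthogonal chord \cite{bos}.

\begin{theorem}\label{chord}
Let $K$ be an essential set of the function $|x-y|$ on $\partial\Omega\times\partial\Omega$ at a level $L>0$, such that the corresponding open segments lie in $\Omega$. For every large $k$ there is $\delta_k>0$, with $2k\delta_k\to L$, such that \eqref{eq} has a solution \eqref{form} for all small $\e$. Every limit point of the peaks has the form
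$$P_i^*=x+\frac{2i-1}{2k}(y-x),$$
where $[x,y]$ is a chord of length $2k\delta_k$ orthogonal to $\partial\Omega$ at both ends, and $\dist((x,y),K)\to0$ as $k\to\infty$. Such a set $K$ exists if $\Omega$ is convex or if $\partial\Omega$ is disconnected.
\end{theorem}

For $N\ge3$ we leave open the borderline case in which $\II(c',c')\ge0$ but (a2) fails, and we do not treat geodesics with self-intersections. In particular, for $N\ge4$ we do not prove (C2) in every strictly convex domain.

\medskip
Let us describe the method. As in \cite{dp2}, the location of the peaks is governed by
$$\varphi_k(\p)=\min_{i\ne j}\Big\{d(P_i),\frac{|P_i-P_j|}2\Big\}.$$
In \cite{dp2} the chain is a local maximum of $\varphi_k$ among planar configurations. Without symmetry it is in general a saddle point, whose index grows with $k$, and a $C^0$ expansion of the energy does not detect it. We therefore expand the gradient as well. We then show that essentiality passes from the geodesic to inscribed equilateral polygons, from these to $\varphi_k$, and from $\varphi_k$ to the reduced energy. The sign of the curvature enters because a compressed chain must press against the boundary, which can only repel it.

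The use of Clarke's gradient for multi-peak solutions goes back to Grossi, Pistoia and Wei \cite{gpw}. Morse theory for minima of smooth functions, and the description of critical ball packings by balanced stresses, are developed in \cite{gr,bbk}. The polygons of maximal perimeter used for Theorem \ref{plane} are Birkhoff's \cite{bi}.

Section 2 is devoted to the finite dimensional reduction and Section 3 to essential sets. The existence results are proved in Section 4 and the obstructions in Section 5.

\section{The reduction process}

Fix $\delta_0>0$ such that $d$ is smooth, and the nearest boundary point is unique, in $\{d<\delta_0\}$. In this collar put $\nu=-\nabla d$. Denote by $g_a$ the functions $d(P_i)$ and $|P_i-P_j|/2$, and call $a$ \emph{active} at $\p$ if $g_a(\p)=\varphi_k(\p)$. We say that $\p\in\Omega^k$ is \emph{admissible} if $0<\varphi_k(\p)<\delta_0$ and $i+j$ is odd for every active pair. Admissible configurations form an open set, on which $\partial\varphi_k$ is the convex hull of the active gradients $\nabla g_a$.

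\begin{proposition}\label{red}
Let $\mathcal U$ be an open set whose closure is compact and consists of admissible configurations. For small $\e$ there is $G_\e\in C^1(\mathcal U)$ with the following properties.
\begin{itemize}
\item[(i)] If $\nabla G_\e(\p)=0$, then \eqref{eq} has a solution of the form
$$\sum_i(-1)^iw\Big(\frac{x-P_i}\e\Big)+O\big(e^{-\varphi_k(\p)/\e}\big).$$
\item[(ii)] If $\e_n\to0$, $\p^n\in\mathcal U$ and $\p^n\to\p$, then $G_{\e_n}(\p^n)\to\varphi_k(\p)$ and
$$\dist\big(\nabla G_{\e_n}(\p^n),\partial\varphi_k(\p)\big)\to0.$$
\item[(iii)] Every limit configuration in $\mathcal U$ is a critical point of $\varphi_k$.
\end{itemize}
\end{proposition}

The scheme is classical (see \cite{gw,gpw}), but we give the proof because the gradient estimate is crucial here. We work in $\Omega_\e=\Omega/\e$ and set
$$p_i=P_i/\e,\qquad \rho=\varphi_k(\p)/\e,\qquad s_i=(-1)^i,\qquad w_i=w(\cdot-p_i).$$
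Let $h_i>0$ solve $\Delta h_i=h_i$ in $\Omega_\e$ with $h_i=w_i$ on $\partial\Omega_\e$. We use the following result of Ni and Wei \cite{nw}, in the form recalled in \cite[Section 2]{dp2}:
\begin{equation}\label{NW}
-\e\log h_i(x/\e)\to\min_{z\in\partial\Omega}\big(|z-x|+|z-P_i|\big),
\end{equation}
uniformly for $x\in\overline\Omega$ and $P_i$ in compact subsets of $\Omega$.

Let $I(t)$ be the mean of $e^{t\omega_1}$ over the unit sphere. Then $I(t)\le e^t$, $I(t)\sim Ct^{-(N-1)/2}e^t$ and $I'/I\to1$. If $\Delta h=h$ in a ball centred at $p$, the means of $h(p+t\omega)$ and of $h(p+t\omega)\omega$ over $|\omega|=1$ are
\begin{equation}\label{mean}
h(p)I(t)\qquad\hbox{and}\qquad\nabla h(p)I'(t).
\end{equation}
By Green's formula and \eqref{decay},
$$\gamma:=\int_{\R^N}f(w)e^{y_1}\,dy=\lim_{t\to\infty}\int_{|y|=t}(wI'-w'I)>0.$$

Write $t=|y-p_i|$. Comparison with the fundamental solution of $-\Delta+1$ gives $h_i\le Cw_i$ in $\Omega_\e$. Comparison with $w(\rho)I(t)/I(\rho)$ gives $h_i\le Ce^{t-2\rho}$ for $t\le\rho$. Put
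$$W=\sum_js_j(w_j-h_j),\qquad r_i=s_iW-w_i=-h_i+\sum_{j\ne i}s_is_j(w_j-h_j).$$
In the cell $\Omega_\e^i$ of points for which $p_i$ is the nearest peak, we obtain
\begin{equation}\label{ri}
|r_i|\le C\min\{w_i,e^{t-2\rho}\},\qquad w_j\le Ce^{-\rho},\quad w_iw_j\le Ce^{-2\rho}\quad(j\ne i).
\end{equation}
For $t\le\rho-1$ the first bound also holds for $\nabla r_i$. With $S(v)=\Delta v-v+f(v)$ we have $S(W)=f(W)-\sum_js_jf(w_j)$. Hence, in each cell,
\begin{equation}\label{err}
|S(W)|\le Cw_i^\sigma|r_i|+C\sum_{j\ne i}w_j^{1+\sigma}\le Ce^{-(1+\sigma)\rho}.
\end{equation}
Fix a radial function $\zeta\in C_c^\infty(\R^N)$ with $\zeta\ge0$, $\zeta\not\equiv0$. Set $Y_{il}=\zeta(\cdot-p_i)\partial_lw_i$ and $\kappa=\int\zeta(\partial_1w)^2>0$.

\begin{lemma}\label{LS}
There is $r_0>0$ such that, for small $\e$ and $\p\in\mathcal U$, the problem
$$S(W+\phi)=\sum_{i,l}c_{il}Y_{il}\ \hbox{ in }\Omega_\e,\qquad\phi=0\ \hbox{ on }\partial\Omega_\e,\qquad\int\phi Y_{il}=0\quad\forall i,l$$
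has exactly one solution $(\phi,c)$ with $\|\phi\|_\infty\le r_0$. It is of class $C^1$ in $\p$, and $\|\phi\|_{C^{1,1/2}}\le Ce^{-(1+\sigma)\rho}$.
\end{lemma}

\begin{proof}
First replace the equation by $\Delta\phi-\phi+f'(W)\phi=g+\sum c_{il}Y_{il}$. Testing with $\partial_lw_i$, cut off inside $B(p_i,\rho)$, gives $|c|\le C\|g\|_\infty+o(1)\|\phi\|_\infty$.

We claim that $\|\phi\|_\infty\le C\|g\|_\infty$. Otherwise there is a sequence with $\e\to0$, $\|\phi\|_\infty=1$ and $\|g\|_\infty\to0$, so that $c\to0$. Any local limit of $\phi(p_i+\cdot)$ is a bounded solution of $\Delta\phi-\phi+f'(w)\phi=0$. It decays exponentially, so it vanishes by (f2) and the orthogonality conditions. Outside balls of a fixed large radius around the $p_i$ we have $|f'(W)|\le1/2$. The maximum principle then gives $\|\phi\|_\infty\to0$, a contradiction.

By the Fredholm alternative the linear problem is uniquely solvable. The map $\phi\mapsto f(W+\phi)-f(W)-f'(W)\phi$ has Lipschitz constant $O(r_0^\sigma)$ on $\{\|\phi\|_\infty\le r_0\}$. The lemma now follows from the contraction principle, \eqref{err}, elliptic estimates and the implicit function theorem.
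\end{proof}

Let $F(t)=\int_0^tf$ and $J(v)=\int_{\Omega_\e}\big(\frac12|\nabla v|^2+\frac12v^2-F(v)\big)$. Define
$$M_\e(\p)=J(W+\phi)-k\int_{\R^N}\Big(\frac12f(w)w-F(w)\Big).$$
Put $m_a=\frac\gamma2h_i(p_i)$ if $g_a=d(P_i)$, and $m_a=\gamma w(p_i-p_j)$ if $g_a=|P_i-P_j|/2$.

\begin{lemma}\label{exp}
Let $\e\to0$ along a sequence, and let the configurations converge to $\bar\p\in\overline{\mathcal U}$. Let $m=\sum m_a$, where sums run over the indices active at $\bar\p$. Then $\e\log m\to-2\varphi_k(\bar\p)$, and
$$M_\e=(1+o(1))m,\qquad\nabla_pM_\e=-2\sum m_a\nabla g_a(\bar\p)+o(m).$$
Moreover $\nabla_{p_i}M_\e=\kappa s_ic_i+o(|c|)$, where $c_i=(c_{i1},\dots,c_{iN})$.
\end{lemma}

\begin{proof}
By \eqref{decay} and \eqref{NW}, $\e\log m_a\to-2g_a(\bar\p)$ for every $a$. Call a term \emph{negligible} if it is $O(e^{-(2+\theta)\rho})$ for some $\theta>0$. Such terms are $o(m)$, even after multiplication by powers of $\e^{-1}$. The inactive $m_a$ are negligible. Let $R=(1-\sigma/4)\rho$ and $B=B(p_i,R)$.

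\emph{Step 1: the interaction integrals.} By \eqref{mean}, for every $j$,
$$\int_Bf(w_i)h_j=(\gamma+o(1))h_j(p_i),\qquad\int_Bf(w_i)\nabla h_j=(\gamma+o(1))\nabla h_j(p_i).$$
Also $|\nabla h_j(p_i)|\le Ch_j(p_i)$, because $h_j$ is positive.

For $j\ne i$ these terms are negligible by \eqref{NW}. Indeed, equality in $|z-\bar P_i|+|z-\bar P_j|\ge2\varphi_k(\bar\p)$ would force $\bar P_i=z-\varphi_k(\bar\p)\nu(z)=\bar P_j$.

Suppose that $d(\bar P_i)$ is active, and let $\tau=d(\bar P_i)/2$. On the sphere $|x-\bar P_i|=\tau$ the limit in \eqref{NW} has a unique minimum point, namely $\bar P_i+\tau\nu(\bar P_i)$. Hence \eqref{mean} with $t=\tau/\e$ gives
$$\nabla h_i(p_i)/h_i(p_i)\to\nu(\bar P_i)=-\nabla d(\bar P_i).$$

For $j\ne i$ we have $w_j\le Ce^tw(p_i-p_j)$ in $B$. By \eqref{decay} and dominated convergence,
\begin{align*}
\int_Bf(w_i)w_j&=(\gamma+o(1))w(p_i-p_j),\\
\int_Bf(w_i)\nabla w_j&=\gamma w(p_i-p_j)\Big(\frac{p_j-p_i}{|p_j-p_i|}+o(1)\Big).
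\end{align*}
Active pairs have $s_is_j=-1$. Therefore
\begin{equation}\label{int}
\begin{aligned}
-\frac12\sum_i\int_{B(p_i,R)}f(w_i)r_i&=(1+o(1))m,\\
-\int_Bf(w_i)\nabla r_i&=-2\sum m_a\nabla_{P_i}g_a(\bar\p)+o(m).
\end{aligned}
\end{equation}

\emph{Step 2: the energy.} The difference $J(W+\phi)-J(W)$ is negligible by \eqref{err} and Lemma \ref{LS}. We have $J(W)=\int\big(\frac12\sum_js_jf(w_j)W-F(W)\big)$, and in $\Omega_\e^i$ the integrand equals
$$\frac12f(w_i)w_i-F(w_i)-\frac12f(w_i)r_i+O\Big(w_i^\sigma r_i^2+\sum_{j\ne i}w_j^{1+\sigma}w_i\Big).$$
By \eqref{ri} the last term is negligible, and so is everything outside $B$. Thus \eqref{int} gives the expansion of $M_\e$.

\emph{Step 3: the gradient.} Let $u=s_i(W+\phi)=w_i+r_i+s_i\phi$. Let $n$ be the normal to $\partial B$, and consider the symmetric vector valued form
\begin{align*}
Q(u_1,u_2)&=\int_{\partial B}\big(\partial_nu_1\nabla u_2+\partial_nu_2\nabla u_1-(\nabla u_1\cdot\nabla u_2+u_1u_2)n\big)\\
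&=\int_B\big((\Delta u_1-u_1)\nabla u_2+(\Delta u_2-u_2)\nabla u_1\big).
\end{align*}
Multiplying the equation for $u$ by $\nabla u$ and integrating over $B$, we get
$$\kappa s_ic_i+o(|c_i|)=\frac12Q(u,u)+\int_{\partial B}F(u)n.$$
By symmetry $Q(w_i,w_i)=0$. On $\partial B$ the functions $w_i$, $r_i$, $\phi$ and their gradients are, respectively,
$$O(e^{-(1-\sigma/4)\rho}),\qquad O(e^{-(1+\sigma/4)\rho}),\qquad O(e^{-(1+\sigma)\rho}).$$
Since $(2+\sigma)(1-\sigma/4)>2$, the right-hand side equals $Q(w_i,r_i)$ up to negligible terms. Moreover
$$Q(w_i,r_i)=-\int_Bf(w_i)\nabla r_i-\sum_{j\ne i}s_is_j\int_Bf(w_j)\nabla w_i,$$
and the last sum is negligible by \eqref{ri}. By \eqref{int},
$$\kappa s_ic_i=-2\sum m_a\nabla_{P_i}g_a(\bar\p)+o(m).$$

Finally, $\nabla_{p_i}M_\e=-\sum_{j,l}c_{jl}\int Y_{jl}\nabla_{p_i}(W+\phi)$. Differentiating the orthogonality conditions gives $\int Y_{jl}\nabla_{p_i}\phi=o(1)$. The maximum principle gives $\nabla_{p_i}h_i=o(1)$. Hence $\nabla_{p_i}M_\e=\kappa s_ic_i+o(|c|)$, which completes the proof.
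\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
By Lemma \ref{exp} and compactness, $M_\e>0$ for small $\e$, and $\nabla M_\e=0$ if and only if $c=0$. Set $G_\e=-\frac\e2\log M_\e$. Then (i) holds, because $\sum h_i+|\phi|=O(e^{-\rho})$. Part (ii) follows from $\nabla G_\e=-\nabla_pM_\e/(2M_\e)$.

For (iii), take solutions $v_n$ as in the definition of a limit configuration, rescaled to $\Omega_{\e_n}$. Move the peaks to $p_i^n+\xi_i$, with $\xi$ in a small ball. The numbers $\int(v_n-W)Y_{il}$, as functions of $\xi$, converge uniformly to
$$s_i\int\big(w(\cdot+\xi_i)-w\big)\zeta\partial_lw=s_i\kappa\xi_{il}+O(|\xi|^2).$$
By degree theory they all vanish at some $\xi^n\to0$. By the uniqueness in Lemma \ref{LS}, at the moved configuration we have $v_n=W+\phi$ and $c=0$. So $\nabla G_{\e_n}$ vanishes there, and (ii) gives $0\in\partial\varphi_k(\p)$.
\end{proof}

\section{Essential critical sets}

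\begin{lemma}\label{examples}
Let $g$ be smooth near the level $L$. The following sets are essential:
\begin{itemize}
\item[(i)] a compact nondegenerate critical manifold at level $L$;
\item[(ii)] a nonempty compact set of local minima, or of local maxima, at level $L$ which satisfies (e1);
\item[(iii)] the set of all critical points at level $L$, if for some $b>L$ the set $\{g\le b\}$ is compact and the map
$$H_*(\{g<L+\eta\},\{g<L\})\to H_*(\{g<b\},\{g<L\})$$
is nonzero for all small $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the Morse--Bott lemma and the Thom isomorphism over $\Z_2$ for the negative bundle. For minima use $H_0$. For maxima, $U\cap\{g<L\}=U\setminus K$, and we use the fundamental class along $K$ over $\Z_2$. In (iii), given $U$, the deformation lemma pushes $\{g<L+\eta\}$ into $\{g<L\}\cup U$ for small $\eta$, and excision gives (e2).
\end{proof}

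Call a map defined near $K$ a \emph{descent} if it is joined to the identity by a homotopy $H_t$ which fixes $K$ and satisfies $g\circ H_t\le g$.

\begin{lemma}\label{transfer}
Let $K$ be essential for $g$ at level $L$. Let $K'$ be a compact set of critical points of $g'$ at level $L$ which satisfies (e1). Suppose that $\alpha$ and $\beta$ are continuous near $K$ and $K'$, that $\alpha(K)\subset K'$ and $\beta(K')\subset K$, that $g'\circ\alpha\le g$ and $g\circ\beta\le g'$, and that $\beta\circ\alpha$ is a descent. Then $K'$ is essential.
\end{lemma}

\begin{proof}
Choose $U_0'$ with $\beta(U_0')\subset U_0$. Given $U'\subset U_0'$, take $U$ so small that $\alpha(U)\subset U'$ and $H_t(U)\subset U_0$ for all $t$. The nonzero map in (e2) for $K$ then factors through the one for $K'$.
\end{proof}

\begin{lemma}\label{ridge}
Let $g_1,\dots,g_m$ be smooth functions which all equal $\delta$ on a compact set $Z$. Suppose that at each point of $Z$ their differentials satisfy exactly one linear relation, up to a factor, and that its coefficients are positive. Then near $Z$:
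\begin{itemize}
\item[(i)] $\M=\{g_1=\dots=g_m\}$ is a submanifold, and $\max g_a$, $\min g_a$ and $G=g_1|_\M$ have the same critical points;
\item[(ii)] there is a retraction $\pi$ onto $\M$ with $G\circ\pi\le\max g_a$;
\item[(iii)] if $Z$ is essential for $\max g_a$, it is essential for $G$;
\item[(iv)] if $Z$ is essential for $G$, it is essential for $\min g_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z_a=g_a-g_m$. No nontrivial relation has coefficients with sum zero, so $z=(z_1,\dots,z_{m-1})$ is a submersion. By continuity, the coefficients of any nontrivial relation at a point near $Z$ are all nonzero and of the same sign. This proves (i).

Use coordinates $(u,z)\in\M\times\R^{m-1}$ near $Z$, and let $\pi(u,z)=u$. Near a point of $Z$ with coefficients $\lambda_b$, normalized by $\sum\lambda_b=1$, we have
$$z\cdot\partial_zg_a=z_a-\sum_b\lambda_bz_b+o(|z|).$$
Since $z_m=0$, there is $c>0$ such that this is at least $c|z|$ when $g_a$ is the largest of the functions, and at most $-c|z|$ when $g_a$ is the smallest. Hence $\max g_a(u,tz)$ is nondecreasing in $t\in[0,1]$. This gives (ii), and (iii) follows from Lemma \ref{transfer}. Also
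$$\min g_a(u,z)\le G(u)-c|z|.$$

Let $U_0\subset\M$ be as in (e2), and let $D_0\subset\R^{m-1}$ be a small open disc centred at $0$. Given a neighbourhood $U\subset U_0\times D_0$ of $Z$, choose a closed disc $D$ of radius $r$ and a neighbourhood $U_1$ of $Z$ in $\M$ such that $U_1\times D\subset U$ and $G<\delta+cr$ on $U_1$. We have inclusions of pairs
$$(U_1,\{G<\delta\})\times(D,\partial D)\subset(U,\{\min g_a<\delta\})\subset(U_0,\{G<\delta\})\times(D_0,D_0\setminus\{0\}),$$
where each sublevel set is taken inside the first member of its pair. The second inclusion factors through $(U_0\times D_0,\{\min g_a<\delta\})$. By the K\"unneth formula the composition is nonzero in homology. This proves (iv).
\end{proof}

The next lemma shows that essential sets survive approximation, even on spaces of growing dimension. Each manifold $X_n$ carries a continuous norm on its tangent spaces, and covectors are measured in the dual norm.

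\begin{lemma}\label{approx}
Let $K$ be essential for $g:X\to\R$ at level $L$, and let $U$ be a neighbourhood of $K$. Let $g_n:X_n\to\R$ be locally Lipschitz and $\alpha_n:U\to X_n$ continuous. Let $\beta_n:X_n\to X$ be smooth proper maps with uniformly bounded differentials. Assume that:
\begin{itemize}
\item[(i)] $g_n\circ\alpha_n\le g+o(1)$ on $U$, and $g\circ\beta_n\le g_n+o(1)$ on $\beta_n^{-1}(U)$, uniformly;
\item[(ii)] $\beta_n\circ\alpha_n$ converges uniformly to a descent;
\item[(iii)] if, along a subsequence, $g_n(y_n)\to L$, $\dist(0,\partial g_n(y_n))\to0$ and $\beta_n(y_n)\to x\in U$, then $x$ is a critical point of $g$ at level $L$.
\end{itemize}
Then for large $n$ the function $g_n$ has an essential set $K_n$ at a level $L_n$, where $L_n\to L$ and $\sup_{y\in K_n}\dist(\beta_n(y),K)\to0$.
\end{lemma}

\begin{proof}
Take an arbitrarily small $U_0\Subset U$ satisfying (e1) and (e2). Take $\chi\in C_c^\infty(U_0;[0,1])$ equal to $1$ on an open neighbourhood $O$ of $K$. Put $V=\beta_n^{-1}(U_0)$, $O_n=\beta_n^{-1}(O)$ and $\chi_n=\chi\circ\beta_n$. By (iii) and (e1), for every sufficiently small $\tau>0$ and large $n$ the following holds:
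\begin{equation}\label{loc}
\begin{gathered}
\hbox{if }0\le t\le\tau,\hbox{ every critical point of }g_n-t\chi_n\\
\hbox{in }\supp\chi_n\cap\{|g_n-L|\le\tau\}\hbox{ lies in }O_n.
\end{gathered}
\end{equation}

By (e2) there is a relative cycle $z$ which is nonzero in $H_*(U_0,U_0\cap\{g<L\})$ and is as close to $K$ as we wish. We may assume that $g<L+\tau/2$ on $z$, and that the homotopy in (ii) keeps $z$ in $O$. Choose $\eta\in(0,\tau/4)$ with $g<L-2\eta$ on $\partial z$, and set
$$A_t=\{y\in V:\ g_n(y)<L-\eta+t\chi_n(y)\}.$$
For large $n$, the chain $z_n=\alpha_n(z)$ lies in $A_\tau$ and its boundary lies in $A_0$. The map $\beta_n$ sends $(V,A_0)$ into $(U_0,U_0\cap\{g<L\})$, and it sends $z_n$ to a relative cycle homologous to $z$. So $z_n$ is nonzero in $H_*(V,A_0)$ and zero in $H_*(V,A_\tau)$.

Let $c$ be the infimum of the $t\ge0$ for which $z_n$ vanishes in $H_*(V,A_t)$. Chains are compact, so $c<\tau$ and $z_n\ne0$ in $H_*(V,A_c)$. Put $h=g_n-c\chi_n$ and $L_n=L-\eta+c$. Let $K_n$ be the set of critical points of $h$ in the compact set $\Sigma=\{h=L-\eta\}\cap\supp\chi_n$. By \eqref{loc}, $K_n$ is exactly the set of critical points of $g_n$ in $O_n$ at level $L_n$. Thus (e1) holds.

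Let $U'\subset O_n$ be an open set containing $K_n$. As in \cite{ch}, a partition of unity gives a compactly supported vector field on $V$ which is nonzero on $\Sigma\setminus U'$, and along which $h$ strictly decreases wherever the field is nonzero. Its flow preserves $A_c$. Its time-one map sends the compact set $\{h\le L-\eta\}\cap\supp\chi_n$ into the open set $A_c\cup U'$. Hence it sends $A_t$ into $A_c\cup U'$ for $t>c$ close to $c$.

For such $t$ the class of $z_n$ in $H_*(V,A_c)$ comes from $H_*(A_t,A_c)$. It therefore comes from
$$H_*(A_c\cup U',A_c)\cong H_*(U',U'\cap\{g_n<L_n\}).$$
This shows that $K_n\ne\emptyset$ and proves (e2) with the neighbourhood $O_n$. Since $U_0$ and $\tau$ are arbitrarily small, a diagonal argument finishes the proof.
\end{proof}

Apply the lemma with $g=\varphi_k$, $g_n=G_{\e_n}$ and $\alpha_n=\beta_n=\mathrm{id}$, for any sequence $\e_n\to0$. Proposition \ref{red} then gives the following result.

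\begin{corollary}\label{pde}
Let $K$ be an essential set of $\varphi_k$ at level $\delta$, consisting of admissible configurations. Then for all small $\e$ problem \eqref{eq} has a solution \eqref{form}, with $\delta_k=\delta$ and $\dist(\p^\e,K)\to0$.
\end{corollary}

\section{A min-max problem for chains}

Let $x,y\in\partial\Omega$, and let $n\ge1$ be an integer with $|\nu(x)-\nu(y)|<2n$. Define $D_n(x,y)$ as the unique $\delta\ge0$ such that
$$\big|(y-\delta\nu(y))-(x-\delta\nu(x))\big|=2n\delta.$$
Set $D_n=\infty$ in the remaining case. The right-hand side minus the left-hand side increases with $\delta$. Therefore
\begin{equation}\label{mono}
\big|(y-\delta\nu(y))-(x-\delta\nu(x))\big|\le2n\delta\quad\Longrightarrow\quad D_n(x,y)\le\delta.
\end{equation}
For $x\ne y$ and $\delta=D_n(x,y)$, let $e$ be the unit vector from $x-\delta\nu(x)$ to $y-\delta\nu(y)$. Differentiation gives
\begin{equation}\label{dD}
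\big(2n+e\cdot(\nu(y)-\nu(x))\big)\,dD_n=e\cdot(\mathrm{Id}-\delta\,d\nu(y))\,dy-e\cdot(\mathrm{Id}-\delta\,d\nu(x))\,dx.
\end{equation}
For $\delta<\delta_0$ the maps $\mathrm{Id}-\delta\,d\nu$ are automorphisms of the tangent spaces.

Consider a closed chain $\p$, and write $e_i=(P_{i+1}-P_i)/|P_{i+1}-P_i|$. A linear relation among the gradients of the functions $|P_{i+1}-P_i|$ and $d(P_i)$, with coefficients $T_i$ and $\mu_i$, reads
\begin{equation}\label{bal}
T_{i-1}e_{i-1}-T_ie_i=\mu_i\nu(P_i)\qquad\forall i.
\end{equation}
One may think of $T_i$ as the compression of a link and of $\mu_i$ as the reaction of the boundary.

\begin{proposition}\label{polygon}
Let $n_1,\dots,n_q$ be positive integers with even sum $k$. Consider the functions $D_{n_j}(x_j,x_{j+1})$ on $(\partial\Omega)^q$. Let $Z$ be, at a level $\delta\in(0,\delta_0)$, either an essential set of their maximum, or a nonempty compact set of local maxima of their minimum which satisfies (e1).

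For $x\in Z$ put $\nu_j=\nu(x_j)$ and $Q_j=x_j-\delta\nu_j$. Let $e_j$ be the direction of the side $Q_jQ_{j+1}$, and let $\p(x)$ be the chain obtained by dividing this side into $n_j$ equal parts. Assume that, for all $x\in Z$:
\begin{itemize}
\item[(a)] $0<e_{j-1}\cdot\nu_j<1$ and $-1<e_j\cdot\nu_j<0$ for all $j$;
\item[(b)] non-consecutive points of $\p(x)$ are more than $2\delta$ apart, and the points other than the $Q_j$ lie in $\{P\in\Omega:\ d(P)>\delta\}$.
\end{itemize}
Then all links of $\p(x)$ have length $2\delta$, and $\p(Z)$ is an essential set of $\varphi_k$ consisting of admissible configurations.
\end{proposition}

\begin{proof}
By \eqref{dD}, a relation among the differentials of the active functions $D_{n_j}$ means that $T_{j-1}e_{j-1}-T_je_j$ is parallel to $\nu_j$ for every $j$. Here $T_j$ is a positive multiple of the $j$-th coefficient. By (a), the components of $e_{j-1}$ and $e_j$ orthogonal to $\nu_j$ are nonzero. So one coefficient determines all the others, and if one vanishes they all do.

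At a critical point there is a nontrivial relation with nonnegative coefficients. Hence all the functions are active, and Lemma \ref{ridge} applies. It gives a manifold $\M_0$, a function $G_0$ and a retraction $\pi$. By Lemma \ref{ridge}(iii) or Lemma \ref{examples}(ii), $Z$ is essential for $G_0$.

By (b), the active functions of $\varphi_k$ at $\p(x)$ correspond to the $k$ links and the $q$ vertices $Q_j$. Since $k$ is even, $\p(x)$ is admissible. In \eqref{bal} we have $\mu_i=0$ except at the vertices, so the compression is constant along each side. The tangential part of \eqref{bal} at the vertices is the relation just discussed. The normal part is
$$\mu_j=T_{j-1}\,e_{j-1}\cdot\nu_j-T_j\,e_j\cdot\nu_j,$$
and this is positive by (a) when the $T_j$ are positive. So Lemma \ref{ridge} applies to these $k+q$ functions as well, and gives $\M$ and $G$.

By \eqref{bal}, a critical point of $G$ near $\p(Z)$ has straight sides, and the boundary projections of its vertices form a critical point of $G_0$ at the same level. Hence $\p(Z)$ satisfies (e1).

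Let $\alpha:\M_0\to\M$ be the map $x\mapsto\p(x)$, with $\delta$ replaced by $G_0(x)$. Then $G\circ\alpha=G_0$. Let $\beta:\M\to\M_0$ project the $q$ vertices onto $\partial\Omega$ and then apply $\pi$. For a chain in $\M$, the $j$-th and $(j+1)$-th vertices are at most $2n_jG$ apart. Thus \eqref{mono} and Lemma \ref{ridge}(ii) give $G_0\circ\beta\le G$. Also $\beta\circ\alpha=\mathrm{id}$. By Lemma \ref{transfer}, $\p(Z)$ is essential for $G$. By Lemma \ref{ridge}(iv), it is essential for $\varphi_k$.
\end{proof}

For Theorem \ref{main} we take all $n_j$ equal to $1$. Give $(\partial\Omega)^k$ the norm $\max_i|\dot y_i|$, and put
$$\Psi_k(y)=\min\Big\{L+1,\ 2k\max_iD_1(y_i,y_{i+1})\Big\}.$$
For large $k$ this function is locally Lipschitz. Note that, for nearby points,
\begin{equation}\label{D1}
2D_1(x,y)=\dist_{\partial\Omega}(x,y)\big(1+O(|x-y|)\big).
\end{equation}

\begin{lemma}\label{compact}
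Suppose that, along a sequence $k\to\infty$, $\Psi_k(y^k)\to L$ and $\dist(0,\partial\Psi_k(y^k))\to0$. Put $\delta=\Psi_k(y^k)/2k$ and $Q_i=y_i^k-\delta\nu(y_i^k)$. Then for large $k$ all the sides $Q_iQ_{i+1}$ have length $2\delta$. A subsequence of these polygons converges in $W^{1,\infty}$ to a closed geodesic of length $L$.
\end{lemma}

\begin{proof}
Take an element $2k\sum\lambda_i\,dD_1(y_i,y_{i+1})$ of $\partial\Psi_k$ whose norm tends to $0$. Here $\lambda_i\ge0$, $\sum\lambda_i=1$, and $\lambda_i=0$ unless $|Q_{i+1}-Q_i|=2\delta$. Put $\nu_i=\nu(y_i)$. On the active sides, Taylor's formula for $d$ gives
$$|e_i\cdot\nu_i|+|e_i\cdot\nu_{i+1}|\le C/k.$$
By \eqref{dD} there are numbers $T_i=k\lambda_i(1+O(1/k))$ such that the vectors $V_i=T_ie_i$ satisfy
$$V_{i-1}-V_i=\mu_i\nu_i+\xi_i,\qquad\xi_i\perp\nu_i,\qquad\sum_i|\xi_i|\to0.$$
In particular $|\mu_i|\le C(T_{i-1}+T_i)/k$, and so $\sum|\mu_i|\le C$. Taking the scalar product with $V_{i-1}+V_i$, we find
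\begin{equation}\label{var}
|T_{i-1}-T_i|\le o(1)|\mu_i|+|\xi_i|,
\end{equation}
uniformly in $i$. The mean of the $T_i$ tends to $1$, so $T_i\to1$ uniformly. Hence all sides are active and $|\mu_i|\le C/k$.

Let $V$ be the step function equal to $V_i$ on $(i/k,(i+1)/k)$. It satisfies $|V(t)-V(s)|\le C|t-s|+o(1)$, and the derivative of the polygon is $LV+o(1)$. So a subsequence converges in $W^{1,\infty}$ to a curve $c\in W^{2,\infty}$ on $\partial\Omega$ with $|c'|=L$. Passing to the limit in the equation for the jumps of $V$ shows that $c''$ is normal to $\partial\Omega$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We apply Lemma \ref{approx} to $g=E$ and $g_k=\Psi_k$. Take a small neighbourhood $U$ of $K$ in $(\partial\Omega)^q$ on which $E<L+1$. For $x\in U$ let $\ell_j=\dist_{\partial\Omega}(x_j,x_{j+1})$ and $\ell=\sum\ell_j$, so that $\ell\le E(x)$. Let $c_x$ be the broken geodesic through the $x_j$, with constant speed and $c_x(0)=x_q$. Define
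$$\alpha_k(x)=\big(c_x(i/k)\big)_{i=1}^k,\qquad\beta_k(y)=\big(y_{\lfloor jk/q\rfloor}\big)_{j=1}^q.$$
Condition (i) of the lemma follows from \eqref{D1} and the triangle inequality.

The maps $\beta_k\circ\alpha_k$ converge uniformly to $x\mapsto(c_x(j/q))_j$. This map is a descent. To see it, keep $x_q$ fixed and slide the other points along $c_x$ so that the arcs have lengths $(1-t)\ell_j+t\ell/q$. By convexity $E$ never exceeds $E(x)$. Thus (ii) holds, and (iii) follows from Lemma \ref{compact}.

We obtain an essential set $Z_k$ of $\max_iD_1(y_i,y_{i+1})$ at a level $\delta=\delta_k$, with $2k\delta_k\to L$. By Lemma \ref{compact}, the polygons $(Q_i)$ associated with $Z_k$ are equilateral and approach $K$ in $W^{1,\infty}$, uniformly. It remains to check (a) and (b) of Proposition \ref{polygon}.

The set $K$ is compact and its curves are simple. So, for large $k$, non-consecutive vertices are at least $3\delta$ apart. This is (b).

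For (a), we already know that the scalar products are $O(1/k)$, so only their signs matter. Suppose first that $\II(c',c')>0$ on $K$. Taylor's formula for $d$ gives
$$e_i\cdot\nu_i=-\delta\big(\II(c',c')/L^2+o(1)\big)<0,$$
where $c'$ is the velocity of a nearby geodesic of $K$ at the corresponding time. In the same way $e_{i-1}\cdot\nu_i>0$. Under the second alternative in (a2), use $B(Q_{i\pm1},\delta)\subset\Omega$. The point $Q_{i\pm1}+\delta\nu_i$ lies in $\overline\Omega$ and differs from $y_i$ by $Q_{i\pm1}-Q_i$. Hence $\nu_i\cdot(Q_{i\pm1}-Q_i)<0$, which is again (a).

Proposition \ref{polygon} and Corollary \ref{pde} complete the proof.\qed

\begin{remark}\em
Under the hypotheses of \cite{dp2}, and for a smooth boundary, $G_\e$ is invariant under the reflections, by uniqueness in Lemma \ref{LS}. So it suffices to find its critical points among configurations in the plane of symmetry. In that plane the curve is a nondegenerate minimum of $E$ and satisfies the second alternative in (a2). The proof above therefore gives the theorem of \cite{dp2}, for every large even $k$.
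\end{remark}

\noindent{\bf Proof of Corollary \ref{cor}.}
In case (i), $K$ is a nondegenerate critical circle of $E$, and Lemma \ref{examples}(i) applies.

For the other cases, let $\Lambda$ be the free loop space of $\partial\Omega$, filtered by the square root of the energy, and let $\Lambda^0$ be the set of constant loops. Given $b$, for large $q$ the sets $\{E<a\}$ with $a\le b$ are compatible deformation retracts of the sets $\Lambda^{<a}$ \cite{mi,bott}. Hence the hypothesis of Lemma \ref{examples}(iii) may be checked in $\Lambda$.

In case (ii), let $L$ be the length of a shortest closed geodesic. On a positively curved two-sphere every shortest closed geodesic is simple, by Calabi and Cao \cite{cc}. Moreover $L$ equals Birkhoff's min-max value; see Lemma A.2 in the appendix to \cite{bk}, by Abbondandolo and Mazzucchelli. Thus, for every $\eta>0$, $\Lambda^{<L+\eta}$ contains a path between constant loops which sweeps out $\partial\Omega$ with nonzero degree. This path is nonzero in $H_1(\Lambda,\Lambda^0;\mathbb Q)$. That group equals $H_1(\Lambda,\Lambda^{<L};\mathbb Q)$, because there is no critical value in $(0,L)$. So Lemma \ref{examples}(iii) applies.

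In case (iii), transport the standard sweepout of the unit sphere by circles to $\partial\Omega$, using the $R_2$-Lipschitz map $\nu^{-1}$. This gives a nonzero class in $H_{N-2}(\Lambda,\Lambda^0)$, whose min-max value satisfies $0<L\le2\pi R_2$. By Lemma \ref{examples}(iii), the closed geodesics of length $L$ form an essential set. Geodesics have curvature at most $1/R_1$ in $\R^N$. By Schur's comparison theorem, a geodesic loop has length at least $2\pi R_1$. A closed geodesic which is not simple consists of two loops, so its length is at least $4\pi R_1>L$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{plane}: existence.}
Let $\Gamma$ be the outer boundary, and assume that it is convex. Let $\mathcal P_q$ be the compact set of weakly cyclically ordered $q$-tuples in $\Gamma$. Let $K_q\subset\mathcal P_q$ be the set of polygons of maximal perimeter $L_q$.

The vertices of such a polygon are $q$ distinct corners. Otherwise one vertex could be removed without loss and placed at a point of $\Gamma$ outside the polygon, which would increase the perimeter. By stationarity, the two sides at a vertex make equal angles with $\Gamma$. These angles are therefore nonzero, and the open sides lie strictly inside $\Gamma$.

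As $q\to\infty$, $L_q$ tends to the length of $\Gamma$. An arc of $\Gamma$ along which the tangent turns by at least $\theta>0$ exceeds its chord by at least some $c(\theta)>0$. Hence the polygons of $K_q$ converge to $\Gamma$ in $W^{1,\infty}$, up to shifts of the parameter. Fix $q$ so large that they lie in the collar of $\Gamma$ and meet $\Gamma$ at angles less than $\pi/8$.

Pick a polygon in $K_q$, with side lengths $\ell_j$. For large even $k$, choose integers $n_j$ with $\sum n_j=k$ and $n_j/k\to\ell_j/L_q$. Uniformly on $\mathcal P_q$,
$$2k\min_jD_{n_j}(x_j,x_{j+1})\to\min_j\frac{L_q}{\ell_j}|x_{j+1}-x_j|.$$
The limit is at most the perimeter of $x$, and it equals $L_q$ at the chosen polygon. So the set $Z$ of maximizers of $\min_jD_{n_j}$ on $\mathcal P_q$ approaches $K_q$ as $k\to\infty$. In particular $Z$ is interior to $\mathcal P_q$. It is thus a compact set of local maxima satisfying (e1), at a level $\delta=O(1/k)$.

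The polygons $(Q_j)$ associated with $Z$ are close to those of $K_q$, so (a) of Proposition \ref{polygon} holds. By transversality, $d$ strictly increases along each side for a fixed length after leaving a vertex. On the rest of the side it is bounded below independently of $k$. The angles are obtuse, and non-adjacent sides stay a fixed distance apart. These facts give (b).

Proposition \ref{polygon} and Corollary \ref{pde} provide the solutions for all large even $k$. Finally, let $q=q(k)$ tend to infinity slowly enough.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{chord}.}
By \eqref{dD}, $2kD_{k-1}\to|x-y|$ in $C^1$ near $K$. Lemma \ref{approx}, with identity maps, gives an essential set $Z$ of $D_{k-1}$ which approaches $K$, at a level $\delta$ with $2k\delta\to L$. On $Z$, formula \eqref{dD} gives $e=-\nu(x)=\nu(y)$. So $[x,y]$ is an orthogonal chord of length $2k\delta$.

For $(x,y)$ near $Z$, let $\alpha(x,y)$ consist of $k$ equally spaced points from $x-D_{k-1}\nu(x)$ to $y-D_{k-1}\nu(y)$. For large $k$, the active functions of $\varphi_k$ on $\alpha(Z)$ correspond to the $k-1$ links and the two end points. Their only relation has equal compressions in all links, balanced by the reactions at the ends. So Lemma \ref{ridge} applies and gives $\M$ and $G$.

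Critical points of $G$ near $\alpha(Z)$ are straight chains on orthogonal chords, and this gives (e1). Let $\beta$ project the two end points onto $\partial\Omega$. Then $G\circ\alpha=D_{k-1}$ and $\beta\circ\alpha=\mathrm{id}$. By \eqref{mono}, $D_{k-1}\circ\beta\le G$. Lemma \ref{transfer}, Lemma \ref{ridge}(iv) and Corollary \ref{pde} now give the solutions.

If $\Omega$ is convex, take for $K$ the set of maximizers of $|x-y|$. If $\partial\Omega$ is disconnected, take the minimizers with $x$ in one fixed component and $y$ in the others. In both cases the open segments lie in $\Omega$, and Lemma \ref{examples}(ii) applies.\qed

\section{Obstructions}

\noindent{\bf Proof of Theorem \ref{converse}(i).}
Let a sequence of limit configurations converge to $\Gamma$ as in the definition. Then $\delta=\varphi_k(\p)\to0$, and every side has length at least $2\delta$. Two non-consecutive vertices are separated by arcs of the polygon of length at least $4\delta$. Since the polygons converge in $W^{1,\infty}$ to a smooth simple curve, such vertices are eventually at least $3\delta$ apart. Thus the configurations are eventually admissible, and only consecutive pairs can be active.

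By Proposition \ref{red}(iii), \eqref{bal} holds with $T_i,\mu_i\ge0$ not all zero. Then some $T_i$ is nonzero, and we normalize so that $\max T_i=1$. Put $V_i=T_ie_i$ and $\nu_i=\nu(P_i)$. Summation by parts gives
$$\sum_i\mu_i=\sum_iV_i\cdot(\nu_{i+1}-\nu_i)\le C.$$
The sides become tangent to $\partial\Omega$ uniformly, so \eqref{var} holds with $\xi_i=0$. Hence $T_i\to1$ uniformly.

It follows that the step functions $V$ converge uniformly to $\Gamma'/|\Gamma'|$. Their distributional derivatives are sums of point masses $-\mu_i\nu_i$. In the limit we get $\Gamma''=-\nu(\Gamma)\mu$ for some nonnegative measure $\mu$. So $\Gamma$ is a geodesic, and $\II(\Gamma',\Gamma')=-\Gamma''\cdot\nu\ge0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{plane} completed.}
By Theorem \ref{converse}(i), a component which carries alternating chains has nonnegative curvature with respect to $\nu$. An inner component has total curvature $-2\pi$, so $\Gamma$ is the outer one. A simple closed plane curve with nonnegative curvature is convex.\qed

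\medskip
\noindent{\bf Proof of Theorem \ref{converse}(ii).}
Let $\Gamma$ be the unit circle in $\{x_3=0\}$. Let $\Omega\subset\R^3$ coincide with $\{(x_1^2+x_2^2)^{1/2}<1+x_3^3\}$ in a small neighbourhood $\mathcal N$ of $\Gamma$. Then $\Gamma$ is a simple closed geodesic with normal curvature $1$. The third component of the normal satisfies $-\nu^{(3)}\ge x_3^2$ on $\partial\Omega\cap\mathcal N$.

Suppose that $\Gamma$ carries alternating chains, and fix a limit configuration $\p$ far out in the sequence. As above, $\p$ is admissible and satisfies \eqref{bal}. We may assume that $\partial\Omega\setminus\mathcal N$ is farther than $2\delta$ from all the $P_j$, where $\delta=\varphi_k(\p)$. Some $\mu_i$ is positive, since otherwise all sides of a closed polygon would have the same direction. For this $i$ we have $d(P_i)=\delta$.

By the proof of Proposition \ref{red}(iii), the rescaled solutions have the form $v=W+\phi$, with configurations converging to $\p$. Multiplying the equation by $\partial_3v$ gives
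\begin{equation}\label{poho}
\int_{\partial\Omega_\e}|\partial_\nu v|^2\nu^{(3)}=0.
\end{equation}
Put $u_j=w_j-h_j$. By elliptic estimates, the $C^{1,1/2}$ norm of $u_j$ in $\Omega_\e\cap B(y,1)$ is at most $Cw_j(y)$. Green's formula and Step 1 of Lemma \ref{exp} give
$$-\int_{\partial\Omega_\e}w_i\,\partial_\nu u_i=\int_{\Omega_\e}f(w_i)h_i=(\gamma+o(1))h_i(p_i)=e^{-(2\delta+o(1))/\e}.$$
Hence $|\partial_\nu u_i(y_\e)|\ge e^{-(\delta+o(1))/\e}$ at some $y_\e\in\partial\Omega_\e$. The points $\e y_\e$ must converge to the boundary point nearest to $P_i$. That point is farther than $\delta$ from the other $P_j$. So $\phi$ and the $u_j$ with $j\ne i$ are exponentially smaller near $y_\e$.

By the H\"older bound, $|\partial_\nu v|\ge e^{-(\delta+o(1))/\e}$ on a boundary disc of radius $e^{-o(1)/\e}$ around $y_\e$. On this disc $-\nu^{(3)}\ge\e^2y_3^2$, so its contribution to \eqref{poho} is at most $-e^{-(2\delta+o(1))/\e}$. The rest of $\mathcal N/\e$ gives a nonpositive contribution. The boundary outside $\mathcal N/\e$ contributes at most $e^{-(2(1+\sigma)\delta+o(1))/\e}$ in absolute value. This contradicts \eqref{poho}.\qed

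\begin{thebibliography}{99}
\bibitem{acp} N. Ackermann, M. Clapp, F. Pacella, \emph{Alternating sign multibump solutions of nonlinear elliptic equations in expanding tubular domains}, arXiv:1210.4229.
\bibitem{amw} W. Ao, M. Musso, J. Wei, \emph{On spikes concentrating on line-segments to a semilinear Neumann problem}, J. Differential Equations 251 (2011).
\bibitem{bbk} Y. Baryshnikov, P. Bubenik, M. Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014).
\bibitem{bk} G. Benedetti, J. Kang, \emph{Relative Hofer--Zehnder capacity and positive symplectic homology}, with an appendix by A. Abbondandolo and M. Mazzucchelli, arXiv:2010.15462.
\bibitem{bi} G. D. Birkhoff, \emph{Dynamical Systems}, Amer. Math. Soc., 1927.
\bibitem{bos} W. Bos, \emph{Kritische Sehnen auf Riemannschen Elementarraumst\"ucken}, Math. Ann. 151 (1963).
\bibitem{bott} R. Bott, \emph{Lectures on Morse theory, old and new}, Bull. Amer. Math. Soc. 7 (1982).
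\bibitem{cc} E. Calabi, J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992), 517--549.
\bibitem{ch} K.-C. Chang, \emph{Variational methods for non-differentiable functionals and their applications to partial differential equations}, J. Math. Anal. Appl. 80 (1981).
\bibitem{dy} E. N. Dancer, S. Yan, \emph{A singularly perturbed elliptic problem in bounded domains with nontrivial topology}, Adv. Differential Equations 4 (1999).
\bibitem{dp1} T. D'Aprile, A. Pistoia, \emph{Nodal solutions for some singularly perturbed Dirichlet problems}, Trans. Amer. Math. Soc. 363 (2011), 3601--3620.
\bibitem{dp2} T. D'Aprile, A. Pistoia, \emph{Solutions with multiple alternate sign peaks along a boundary geodesic to a semilinear Dirichlet problem}, Commun. Contemp. Math. 16 (2014), 1350020; arXiv:1210.8019.
\bibitem{gr} V. Gershkovich, H. Rubinstein, \emph{Morse theory for Min-type functions}, Asian J. Math. 1 (1997).
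\bibitem{gnn} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A (1981).
\bibitem{gpw} M. Grossi, A. Pistoia, J. Wei, \emph{Existence of multipeak solutions for a semilinear Neumann problem via nonsmooth critical point theory}, Calc. Var. Partial Differential Equations 11 (2000).
\bibitem{gw} C. Gui, J. Wei, \emph{Multiple interior peak solutions for some singularly perturbed Neumann problems}, J. Differential Equations 158 (1999).
\bibitem{lwz} Z. Liu, J. Wei, J. Zhang, \emph{A new type of nodal solutions to singularly perturbed elliptic equations with supercritical growth}, arXiv:2203.14028.
\bibitem{mi} J. Milnor, \emph{Morse Theory}, Princeton Univ. Press, 1963.
\bibitem{nw} W.-M. Ni, J. Wei, \emph{On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems}, Comm. Pure Appl. Math. 48 (1995).
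\bibitem{now} E. S. Noussair, J. Wei, \emph{On the effect of domain geometry on the existence of nodal solutions in singular perturbations problems}, Indiana Univ. Math. J. 46 (1997).
\end{thebibliography}

\end{document}
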